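# Determinantal processes on $\mathbb Z^d$ and block factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:\mathbb T^d\to[0,1]$ be a trigonometric polynomial and let $\mu_f$ be the determinantal process on $\mathbb Z^d$ with correlation kernel $\hat f(x-y)$. This process is finitely dependent. A process is called a block factor if it is obtained from i.i.d. variables by a translation-invariant rule with a finite window. Lyons and Steif asked whether, for $d=1$ and $f$ of degree $m$, the process $\mu_f$ is a block factor with window of length $m+1$. We show that the answer is negative for every $m\ge2$, and that for some $f$ of degree two no window suffices. For $0<f<1$ and arbitrary $d$, we prove that $\mu_f$ is a block factor if and only if the frequencies of $f$ span a space of dimension at most two.

## 1. Introduction and preliminaries

### 1.1. Stationary determinantal processes

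Let $E$ be a countable set. For $S\subset E$, we write $P_S$ for the projection of $\ell^2(E)$ onto $\ell^2(S)$, and $K_S$ for the matrix $[K(x,y)]_{x,y\in S}$ of an operator $K$. If $0\le K\le1$, there is a unique law $\mu^K$ of a random set $\gamma\subset E$ such that
$$\mu^K(S\subset\gamma)=\det K_S\qquad\text{for all finite }S;$$
see [15, 22]. We identify $\gamma$ with its indicator function $X=(X_x)_{x\in E}$.

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and let $f:\mathbb T^d\to[0,1]$ be measurable. The kernel $K(x,y)=\hat f(x-y)$ defines a stationary determinantal process on $\mathbb Z^d$, denoted by $\mu_f$. If $f$ is a trigonometric polynomial, the set
$$\Sigma(f):=\{t\in\mathbb Z^d\setminus\{0\}:\hat f(t)\ne0\}$$
is finite, and so $\mu_f$ is finitely dependent. The dimension of the real span of $\Sigma(f)$ will be called the *rank* of $f$ and denoted by $r(f)$.

A process is a *block factor* if it has the law of
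$$X_x=F\big((U_{x+v})_{v\in B}\big),\qquad x\in\mathbb Z^d,$$
where $B$ is finite, $F$ is measurable, and the $U_x$ are independent and uniform on $[0,1]$. Allowing i.i.d. variables in another standard Borel space gives the same class. If $d=1$ and $B=\{0,\dots,k-1\}$, we speak of a *$k$-block factor*.

Block factors are finitely dependent, but the converse is false. One-dependent processes that are not 2-block factors were found in [1]; by [3], they are determinantal, with kernels that need not be Hermitian. Finitely dependent processes that are not block factors for any window were constructed in [8] and [13].

### 1.2. Particle-hole duality and $J$-Hermitian matrices

Given a splitting $E=E_1\sqcup E_2$, put $P_i:=P_{E_i}$, $J:=P_1-P_2$ and
$$\widehat K:=KP_1+(1-K)P_2=(K-P_2)J.$$
If $K$ is Hermitian, then $\widehat K$ is $J$-Hermitian, that is, $J\widehat K$ is Hermitian.

**Proposition 1** ([4]). *If $\gamma$ has law $\mu^K$, then $(\gamma\cap E_1)\cup(E_2\setminus\gamma)$ is determinantal with kernel $\widehat K$.*

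Lytvynov [18] characterized the $J$-Hermitian correlation kernels by passing back and forth between $K$ and $\widehat K$. In his argument, norm bounds and the positivity of Schur complements follow from the signs of the two diagonal blocks. We use a similar observation for one norm bound, in Lemma 2, with a splitting that is not fixed in advance: it is given by the configuration whose probability is being computed. Taking $E_1=\eta$ in Proposition 1, we get, for finite $S$,
$$\mu^K(\gamma\cap S=\eta\cap S)=\det\widehat K_S=(-1)^{|S\setminus\eta|}\det(K-P_{E\setminus\eta})_S.\tag{1}$$

### 1.3. The problem and the main result

Lyons and Steif [17] proved that each $\mu_f$ is isomorphic to a Bernoulli shift. In Section 9 of that paper they asked: *if $d=1$ and $f$ is a trigonometric polynomial of degree $m$, is $\mu_f$ an $(m+1)$-block factor?* Broman [7] proved that it is for $m=1$. We know of no further progress on this question.

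Codings with unbounded windows are better understood. Finitely dependent stationary processes on $\mathbb Z^d$ are finitary factors of i.i.d. processes [23], and invariant Hermitian determinantal processes on countable groups are factors of i.i.d. processes [20].

We answer the question of Lyons and Steif and decide, in every dimension, which symbols $0<f<1$ give block factors.

***Main result.*** *Let $f:\mathbb T^d\to[0,1]$ be a trigonometric polynomial.*

1. *If $r(f)\le2$ and $0<f<1$, then $\mu_f$ is a block factor.*
2. *If $r(f)\ge3$, then $\mu_f$ is not a block factor.*
3. *If $d=1$ and $f(\theta)=\frac14(\cos\theta-\cos\alpha)^2$ with $\alpha/\pi$ irrational, then $\mu_f$ is not a block factor. Moreover, for all $m\ge2$ and $k\ge1$, some symbol of degree $m$ with values in $(0,1)$ does not give a $k$-block factor.*

Two comments are in order. First, statement 2 holds however weak the dependence is. For $0<\varepsilon\le1/6$, the symbol $\frac12+\varepsilon(\cos\theta_1+\cos\theta_2+\cos\theta_3)$ never gives a block factor, although the process tends to fair coin tossing as $\varepsilon\to0$. Deleting one cosine produces a block factor.

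Second, we do not classify the symbols of rank at most two that attain the value $0$ or $1$. By [7] and statement 3, both behaviours occur among them.

For statement 1, the $J$-Hermitian structure in (1) gives bounds that are uniform in the configuration. They make the process approximately samplable cell by cell, in boundedly many stages; approximate schemes of this kind appear in [5]. We then remove the error exactly, using the fact that in the plane the sign of a permutation is computed locally from crossings.

For statement 2, we show that in three dimensions the sign $-1$ carried by each long cycle cannot be produced by transfer operators. A loop-dependent fermionic sign is also used in [19], for networks with variable wiring.

Statement 3 rests on a Perron–Frobenius obstruction, of a kind known for nonnegative rational series and hidden Markov chains [2, 12].

Section 2 contains an expansion of a determinant along a graph drawn in the plane. Section 3 collects auxiliary statements on $J$-Hermitian matrices and on transfer operators. The theorems are stated and proved in Section 4.

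## 2. An expansion of the determinant in the plane

We start with some facts on Grassmann integrals; see [9, Appendix A]. Let $S$ be finite, and consider the real exterior algebra with generators $\xi_u$, $u\in S\times\{1,2\}$. Put $\nu_x:=\xi_{(x,1)}\xi_{(x,2)}$, and let $\int_S$ denote the coefficient of $\prod_{x\in S}\nu_x$. For a Hermitian matrix $H$ on $S$, set $\psi_x:=\xi_{(x,1)}+i\xi_{(x,2)}$ and
$$\Omega(H):=\frac i2\sum_{x,y}H(x,y)\psi_x\overline{\psi}_y=\frac12\sum_{u,v}\omega_{uv}\xi_u\xi_v.$$
The antisymmetric matrix $\omega$ is the real form of $-i\overline H$. In particular, $\omega$ is real, its entries over $(x,y)$ are bounded by $|H(x,y)|$, and $\|\omega^{-1}\|=\|H^{-1}\|$ if $H$ is invertible. We have $\int_Se^{\Omega(H)}=\det H$.

For invertible $H$ and even $k$, Wick's formula expresses $\int_S\xi_{u_1}\cdots\xi_{u_k}e^{\Omega(H)}$ as $\pm\det H$ times the Pfaffian of a principal submatrix of $\omega^{-1}$. The integral vanishes if $k$ is odd or a generator is repeated. Hence
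$$\Big|\int_S\xi_{u_1}\cdots\xi_{u_k}e^{\Omega(H)}\Big|\le|\det H|\,\|H^{-1}\|^{k/2}.\tag{2}$$

**Lemma 1.** *The sum*
$$\sum_{\eta\subset S}(-1)^{|S\setminus\eta|}\int_S\xi_{u_1}\cdots\xi_{u_k}e^{\Omega(H-P_{S\setminus\eta})}$$
*equals $1$ if $k=0$, and equals $0$ if $k\ge1$.*

*Proof.* We have $e^{\Omega(H-P_{S\setminus\eta})}=e^{\Omega(H)}\prod_{x\in S\setminus\eta}(1-\nu_x)$. The signed sum of these elements is $e^{\Omega(H)}\prod_{x\in S}\nu_x=\prod_{x\in S}\nu_x$. ∎

Now let $S$ be partitioned into sets $c$, called *cells*, which are the vertices of a graph. Place each cell at a point $z_c\in\mathbb R^2$ and draw the edges as segments. We assume *general position*: the $z_c$ have distinct abscissas, no three of them are collinear, and no three edges pass through a common crossing point.

Let $e$ be an edge with left end $c$ and right end $c'$. A *link* over $e$ is a pair $a=(u(a),v(a))$ with $u(a)\in c\times\{1,2\}$ and $v(a)\in c'\times\{1,2\}$. We write $\omega_a:=\omega_{u(a)v(a)}$. The links over each edge are given a fixed order; for $S\subset\mathbb Z^2$ we use the lexicographic one.

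Let $A$ be a set of links. If $a_1<\dots<a_k$ are its links over $e$, put
$$\alpha_e:=\xi_{u(a_k)}\cdots\xi_{u(a_1)},\qquad\beta_e:=\xi_{v(a_1)}\cdots\xi_{v(a_k)},$$
and call $e$ *$A$-odd* if $k$ is odd. Let $\operatorname{cr}(A)$ be the number of crossing pairs of $A$-odd edges, and let $A_c$ be the set of links of $A$ with an end in $c$.

Define $\xi(c,A_c)$ as the product of the $\beta_e$ over the edges reaching $c$ from the left, taken from top to bottom, followed by the $\alpha_e$ over the edges leaving $c$ to the right, taken from bottom to top. This monomial depends only on $A_c$ and on the directions of the edges at $c$.

The next formula is a form of the sign rule behind Kasteleyn's method and the contraction of matchgate networks [14, 6].

**Proposition 2.** *Let $H$ be Hermitian, with zero blocks between distinct nonadjacent cells. Then*
$$\det H=\sum_A(-1)^{\operatorname{cr}(A)}\prod_{a\in A}\omega_a\prod_c\int_c\xi(c,A_c)\,e^{\Omega(H_c)},\tag{3}$$
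*where the sum is over all sets of links.*

*Proof.* Even elements are central, so
$$e^{\Omega(H)}=\prod_ce^{\Omega(H_c)}\prod_a\big(1+\omega_a\xi_{u(a)}\xi_{v(a)}\big).$$
Expand the last product over the sets $A$. If some $|A_c|$ is odd, then $A$ contributes zero to both sides of (3). Otherwise, since $\prod_{a\in A}\xi_{u(a)}\xi_{v(a)}=\prod_e\alpha_e\beta_e$, it is enough to prove that
$$\prod_e\alpha_e\beta_e=(-1)^{\operatorname{cr}(A)}\prod_c\xi(c,A_c).$$

Move a vertical line from left to right. Let $e_1,\dots,e_j$ be the edges it meets, from top to bottom, and let $s$ be the number of crossings of two $A$-odd edges it has passed. We claim that the product of $\alpha_e\beta_e$ over the edges whose left end has been passed equals
$$(-1)^s\Big(\prod_{c\text{ passed}}\xi(c,A_c)\Big)\beta_{e_1}\cdots\beta_{e_j}.$$

At a crossing, two adjacent factors $\beta$ are interchanged, which gives the required sign. At a cell $c$, the edges that end at $c$ give consecutive factors $\beta$. Let $g_1,\dots,g_t$ be the edges that start at $c$, from top to bottom. Their contribution is the even element $\alpha_{g_t}\cdots\alpha_{g_1}\beta_{g_1}\cdots\beta_{g_t}$, which we insert at the height of $z_c$, directly after those consecutive factors. The ending $\beta$'s and the new $\alpha$'s form $\xi(c,A_c)$. This element is even and can be moved to the left. The claim follows, and so does (3). ∎

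## 3. $J$-Hermitian matrices and transfer operators

Fix $\delta\in(0,1/2)$ and $m\ge1$. In the next two statements, $Q$ is a self-adjoint operator on $\ell^2(\mathbb Z^2)$ such that
$$\delta\le Q\le1-\delta,\qquad Q(x,y)=0\quad\text{if }|x-y|>m.\tag{4}$$
For a configuration $\eta\subset\mathbb Z^2$, we put $N:=Q-P_{\mathbb Z^2\setminus\eta}$.

**Lemma 2.** *There are $C,\beta>0$, depending only on $\delta$ and $m$, such that for all $\eta$ and all finite $S$ the matrix $N_S$ is invertible and*
$$\|N_S^{-1}\|\le\delta^{-1},\qquad|N_S^{-1}(x,y)|\le Ce^{-\beta|x-y|}.$$

*Proof.* Split $S$ into $S\cap\eta$ and $S\setminus\eta$. The matrix $\widehat Q_S=N_SJ$ is $J$-Hermitian, so its off-diagonal blocks cancel in its Hermitian part:
$$\tfrac12\big(\widehat Q_S+\widehat Q_S^{\,*}\big)=Q_{S\cap\eta}\oplus(1-Q_{S\setminus\eta})\ge\delta.$$
This gives the first bound. Since $-1\le N_S\le1$, we get $\delta^2\le N_S^2\le1$, and hence
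$$N_S^{-1}=\sum_{j\ge0}N_S(1-N_S^2)^j.$$
The $j$th term has norm at most $(1-\delta^2)^j$ and vanishes at $(x,y)$ if $|x-y|>m(2j+1)$. The second bound follows, as in [10]. ∎

An *$\ell$-system* consists of the following data.

- Disjoint cells $c\subset\mathbb Z^2$ with centres $o_c\in c$. Each cell lies within distance $2\ell$ of its centre, and distinct centres are more than $\ell$ apart.
- A proper colouring, with colours $1,\dots,441$, of the graph in which two cells are adjacent if their centres are at most $10\ell$ apart.
- Points $z_c\in\mathbb R^2$ in general position, with $|z_c-o_c|\le1$.

By comparing areas, we see that each cell has at most $440$ neighbours. Likewise, for $\ell\ge1$, each edge is crossed by at most $\Delta$ others, where $\Delta$ is an absolute constant. We call $Q$ *adapted* to the system if it satisfies (4) and every nonzero off-diagonal entry joins two sites that lie in cells.

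By a *local rule* we mean a measurable map that commutes with translations and whose output at a site depends only on the input within a fixed distance of that site.

**Proposition 3.** *There are $\ell=\ell(\delta,m)>m$ and a local rule which, given an $\ell$-system, an adapted $Q$ and an i.i.d. uniform field, produces a configuration with law exactly $\mu^Q$.*

*Proof.* Under $\mu^Q$, the sites outside the cells are independent of each other and of the rest, so we sample them separately. The cells are treated in four steps.

(1) For a cell $c$, let $c^-$ be the set of sites that lie in cells of lower colour and are within distance $\ell$ of $c$. These cells are neighbours of $c$. For sites $x\in c$ and $y\in c'$, define
$$u_x:=e_x-N_{c^-}^{-1}P_{c^-}Qe_x,\qquad H(y,x):=(Nu_x,u_y),$$
where $e_x$ is the standard basis vector. The vector $u_x$ is supported in $\{x\}\cup c^-$, it depends only on $\eta\cap c^-$, and $Nu_x$ vanishes on $c^-$. The matrix $H$ is Hermitian. As $\ell>m$, its blocks between distinct nonadjacent cells are zero.

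The diagonal block $H_c$ is the Schur complement of $N_{c^-}$ in $N_{c\cup c^-}$. It therefore has the form
$$H_c=Q'_c-P_{c\setminus\eta},\tag{5}$$
where $Q'_c$ is Hermitian and depends only on $\eta\cap c^-$. Its inverse is a block of $N_{c\cup c^-}^{-1}$, so $\|H_c^{-1}\|\le\delta^{-1}$. By (1) and Lemma 2,
$$p_c:=(-1)^{|c\setminus\eta|}\det H_c>0,$$
since $p_c$ is the conditional probability of $\eta\cap c$ given $\eta\cap c^-$.

(2) Let $x\in c$ and $y\in c'$, where $c'$ is a neighbour of lower colour. The entry $H(y,x)=(u_x,Nu_y)$ depends on $\eta$ only in $c^-\cup c'\cup(c')^-$. All these sites have colour lower than that of $c$.

If $z$ is in the support of $u_y$, then either $z\in c^-$, and $(Nu_x)(z)=0$, or $z$ is at distance more than $\ell$ from $c$. In the latter case, Lemma 2 gives $|(Nu_x)(z)|\le C'e^{-\beta\ell}$. The vector $u_y$ has norm at most $1+\delta^{-1}$ and is supported on $O(\ell^2)$ sites. Hence
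$$|H(y,x)|\le\kappa^2,\qquad\text{where }\kappa^2:=C''\ell e^{-\beta\ell}.\tag{6}$$
The constants $C',C''$ depend only on $\delta$ and $m$.

(3) Take independent uniform signs $\tau_a$, one for each link, and $\rho_{\{e,e'\}}$, one for each crossing pair of edges. Put
$$s_e:=\prod_{e'\text{ crossing }e}\big(1\pm\sqrt2\,\rho_{\{e,e'\}}\big),$$
with the plus sign if $e$ has the greater slope. Then $|s_e|\le3^\Delta$. Since $\mathbb E(1\pm\sqrt2\rho)=1$ and $\mathbb E(1+\sqrt2\rho)(1-\sqrt2\rho)=-1$, every finite set $A$ of links satisfies
$$\mathbb E\prod_{e\ A\text{-odd}}s_e=(-1)^{\operatorname{cr}(A)}.\tag{7}$$

For a link $a$ with an end in $c$, put $\lambda_{a,c}:=\omega_a/\kappa$ if its other cell has lower colour, and $\lambda_{a,c}:=\kappa$ otherwise. By (6), $|\lambda_{a,c}|\le\kappa$. Define the real number
$$q_c:=(-1)^{|c\setminus\eta|}\sum_A\ \prod_{a\in A}\lambda_{a,c}\tau_a\ \prod_e{}^{\!\prime}s_e\ \int_c\xi(c,A)\,e^{\Omega(H_c)}.$$
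Here $A$ runs over the sets of links with an end in $c$, and $\prod'$ is over the $A$-odd edges that join $c$ to a cell of lower colour.

By step (2), the coefficients in front of the integral do not depend on $\eta\cap c$. So (5) and Lemma 1 show that $q_c$ sums to $1$ over $\eta\cap c$.

The term $A=\varnothing$ equals $p_c$. There are at most $C_0\ell^4$ links at $c$, with $C_0$ absolute. Hence, by (2),
$$|q_c-p_c|\le p_c\,3^{440\Delta}\Big[\big(1+\kappa\delta^{-1/2}\big)^{C_0\ell^4}-1\Big].$$
Fix $\ell$ so large that the right-hand side is less than $p_c$. Then $q_c$ is a probability distribution for $\eta\cap c$. It depends on the signs near $c$ and on $\eta$ at nearby sites of lower colour.

We now sample the cells in the order of their colours, using the distributions $q_c$. Each sign is indexed by a tuple of sites of bounded diameter, and can be read from the uniform variable at the lexicographically first of them. There are at most $441$ stages, so this is a local rule.

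(4) Let $\mathcal F$ be a finite family of cells that contains all lower-coloured neighbours of its members, and let $S$ be its union. Every finite family is contained in such a family. The probability that our rule produces $\eta\cap S$ is $\mathbb E\prod_{c\in\mathcal F}q_c$.

Expand this product and average over the $\tau_a$. A term survives only if each link is chosen by both of its cells or by neither. In particular, links leaving $\mathcal F$ disappear. For a chosen link, the two factors $\lambda$ multiply to $\omega_a$. By (7) and Proposition 2,
$$\mathbb E\prod_{c\in\mathcal F}q_c=(-1)^{|S\setminus\eta|}\det H_S.$$
Finally, $H_S=V^*N_SV$, where $V$ has columns $u_x$, $x\in S$. This matrix is unitriangular when the sites are ordered by colour. Thus $\det H_S=\det N_S$, and (1) completes the proof. ∎

We turn to the tools for the negative results. Consider sequences of the form
$$y_k=\sum_\zeta p_\zeta(k)\zeta^k+o(1),\qquad k\to\infty,$$
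where the sum is finite, $|\zeta|\ge1$, and the $p_\zeta$ are polynomials. The $p_\zeta$ are uniquely determined, as one sees by applying difference operators that remove all terms but one. Hence $\operatorname{Lim}_ky_k:=p_1(0)$ is a linear functional. On an eventually constant sequence it returns that constant.

For a compact operator $A$ and $\lambda\ne0$, let $\Pi_\lambda(A)$ be the Riesz projection at $\lambda$. It has finite rank, and is zero if $\lambda$ is not in the spectrum.

**Lemma 3.** *If $A,A'$ are compact and $Y,Z$ are Hilbert–Schmidt operators between the corresponding Hilbert spaces, then*
$$\operatorname{Lim}_k\operatorname{Tr}\big(A^kYA'^kZ\big)=\sum_{\lambda\ne0}\operatorname{Tr}\big(\Pi_\lambda(A)\,Y\,\Pi_{1/\lambda}(A')\,Z\big).$$
*Only finitely many $\lambda$, determined by $A$ and $A'$, contribute.*

*Proof.* Choose $\varepsilon>0$ with $\varepsilon\max(\|A\|,\|A'\|)<1$. Decompose each space into the finitely many generalized eigenspaces with $|\lambda|\ge\varepsilon$ and a remainder, on which the spectral radius is less than $\varepsilon$. Terms that involve a remainder tend to zero. A pair of eigenvalues $\lambda,\lambda'$ contributes $p(k)(\lambda\lambda')^k$, where $p$ is a polynomial with $p(0)=\operatorname{Tr}(\Pi_\lambda(A)Y\Pi_{\lambda'}(A')Z)$. All pairs with $\lambda\lambda'=1$ are among these. ∎

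Let $\mathcal D:=\{\pm e_1,\pm e_2,\pm e_3\}\subset\mathbb Z^3$. A *polygon* is a closed self-avoiding path $p_1,\dots,p_n$ in $\mathbb Z^3$, $n\ge4$, with steps $\sigma_k=p_{k+1}-p_k\in\mathcal D$. Its indices are cyclic.

**Proposition 4.** *Assume that $r(f)\ge3$ and that $\mu_f$ is a block factor. Then there are Hilbert spaces $\mathcal H_\sigma$, Hilbert–Schmidt operators $T_{\sigma,\sigma'}:\mathcal H_{\sigma'}\to\mathcal H_\sigma$ and nonzero numbers $\phi_{\sigma,\sigma'}$, where $\sigma,\sigma'\in\mathcal D$ and $\sigma'\ne-\sigma$, such that $\phi_{-\sigma,-\sigma}=\overline{\phi_{\sigma,\sigma}}$ and, for every polygon,*
$$\operatorname{Tr}\prod_{k=1}^nT_{\sigma_{k-1},\sigma_k}=-2\operatorname{Re}\prod_{k=1}^n\phi_{\sigma_{k-1},\sigma_k}.\tag{8}$$

*Proof.* (1) Among the bases of the span of $\Sigma(f)$ that consist of elements of $\Sigma(f)$, choose one, $t_1,\dots,t_r$, of maximal volume. By Cramer's rule, each element of $\Sigma(f)$ has all its coordinates in $[-1,1]$. Identify $\mathbb Z^3$ with $\mathbb Zt_1+\mathbb Zt_2+\mathbb Zt_3$. For $x,y\in\mathbb Z^3$, we then have $K(x,y)\ne0$ if $x-y\in\mathcal D$, and $K(x,y)=0$ if $\|x-y\|_\infty\ge2$.

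Let $B$ be the window of the coding. Choose $h\ge5$ so that $x+B$ and $y+B$ are disjoint whenever $x,y\in\mathbb Z^3$ and $\|x-y\|_\infty>h$. Put $L:=2h+1$. Let $\Gamma_{\sigma,\sigma'}$ be the path
$$-h\sigma,\ \dots,\ -\sigma,\ 0,\ \sigma',\ \dots,\ h\sigma',$$
with the site $0$ omitted if $K(-\sigma,\sigma')\ne0$.

Given a polygon, the pieces $\Gamma_k:=Lp_k+\Gamma_{\sigma_{k-1},\sigma_k}$ form a cycle $\Gamma$. In the polygon dilated by $L$, two sites at $\ell^\infty$-distance one are either consecutive or the two neighbours of a bend. By our rule for omitting sites, distinct $x,y\in\Gamma$ satisfy $K(x,y)\ne0$ exactly when they are consecutive in $\Gamma$.

(2) Put $Y_x:=X_x-\hat f(0)$. For finite $S$, we have $\mathbb E\prod_{x\in S}Y_x=\det(K-\hat f(0))_S$. This is a sum over the permutations of $S$ without fixed points.

In each piece, mark the pairs $Lp_k+\{\sigma_k,2\sigma_k\}$ and $Lp_k+\{4\sigma_k,5\sigma_k\}$. Let
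$$g_k:=\prod_{\{x,y\}\subset\Gamma_k\text{ marked}}\big(Y_xY_y+|K(x,y)|^2\big)\prod_{x\in\Gamma_k\text{ unmarked}}Y_x.$$
A transposition $(x\,y)$ has weight $-|K(x,y)|^2$ in the determinant. By inclusion–exclusion, $\mathbb E\prod_kg_k$ is the sum of the terms of $\det(K-\hat f(0))_\Gamma$ that contain no marked transposition.

The only permutations of nonzero weight are the two rotations of $\Gamma$ and, if $|\Gamma|$ is even, its two perfect matchings. Each matching contains one of the two marked pairs of every piece, so only the rotations remain. Writing $x^+$ for the successor of $x$, we get
$$\mathbb E\prod_kg_k=-2\operatorname{Re}\prod_{x\in\Gamma}\big(-K(x,x^+)\big).$$
Let $\phi_{\sigma_{k-1},\sigma_k}$ be the part of this product over $x\in\Gamma_k$. It is nonzero and depends only on the two directions, and $\phi_{\sigma,\sigma}=(-\hat f(-\sigma))^L$.

(3) The variable $g_k$ is a bounded function of the $U_v$ with $v\in W_k:=\Gamma_k+B$. If sites of two different pieces are within $\ell^\infty$-distance $h$, then the pieces are consecutive and both sites lie on the dilated edge joining them. Hence $W_k$ meets only $W_{k-1}$ and $W_{k+1}$. Moreover, $W_k\cap W_{k+1}=Lp_k+I_{\sigma_k}$, where the finite set $I_\sigma$ depends only on $\sigma$.

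Let $\mathcal H_\sigma:=L^2([0,1]^{I_\sigma})$. Integrate $g_k$ over the variables that belong to $W_k$ only. The result is a bounded function of the variables on the two disjoint sets $W_{k-1}\cap W_k$ and $W_k\cap W_{k+1}$. By translation invariance of the coding, this function depends only on $(\sigma_{k-1},\sigma_k)$. We take it as the integral kernel of $T_{\sigma_{k-1},\sigma_k}$. Then $\mathbb E\prod_kg_k$ is the cyclic integral of these kernels, which is the trace in (8). ∎

## 4. Main results

**Theorem 1.** *Let $f$ be a trigonometric polynomial on $\mathbb T^d$ with $0<f<1$ and $r(f)\le2$. Then $\mu_f$ is a block factor.*

*Proof.* (1) The restrictions of the process to the cosets of the group generated by $\Sigma(f)$ are independent. Each is a process of the same kind on $\mathbb Z^{r(f)}$, whose symbol has the same range as $f$. So we may assume that $d\le2$.

A symbol on $\mathbb T$ can be regarded as a symbol on $\mathbb T^2$, and the restriction of a block factor on $\mathbb Z^2$ to a coordinate axis is a block factor. Thus it suffices to treat $d=2$.

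(2) We claim that $f=b+\sum_j|g_j|^2$, with a constant $b>0$ and finitely many trigonometric polynomials $g_j$; compare [11].

Let $2\varepsilon:=\min f$. The function $\sqrt{f-\varepsilon}$ is smooth, so it has a Fourier partial sum $g_0$ for which $R:=f-\varepsilon-|g_0|^2$ satisfies $\sum_t|\widehat R(t)|<\varepsilon$. The terms of $R$ at a pair of frequencies $\pm t\ne0$ add up to
$$|\widehat R(t)|\,\big|1+e^{i(t\cdot\theta+\varphi_t)}\big|^2-2|\widehat R(t)|$$
for some real $\varphi_t$. The claim follows, with $b=\varepsilon+\widehat R(0)-\sum_{t\ne0}|\widehat R(t)|>0$.

Setting $v_{j,x}(y):=\hat g_j(y-x)$, we obtain
$$K=b+\sum_j\sum_{x\in\mathbb Z^2}v_{j,x}v_{j,x}^*.$$
Choose $m\ge1$ so that each $v_{j,x}$ is supported within distance $m/2$ of $x$. Choose $\delta\in(0,1/2)$ with $\delta\le b$ and $\max f\le(1-\delta)^2$. Let $\ell$ be given by Proposition 3.

(3) A cell system that covers the whole lattice is not available as a block factor with the spacing we need; compare [13]. We therefore randomize the kernel, so that it is diagonal wherever cells cannot be formed.

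Let $\mathcal T:=\{t\in\mathbb Z^2:0<|t|\le10\ell\}$, and choose $M$ so that $p:=(1-1/M)^{|\mathcal T|}\ge1-\delta$. Let $Z_x^{j,t}$, for $x\in\mathbb Z^2$ and $t\in\mathcal T$, be independent and uniform on $\mathbb Z/M\mathbb Z$. Define
$$I_{j,x}:=\prod_{t\in\mathcal T}\mathbf 1\big[Z^{j,t}_{x+t}\ne Z^{j,t}_x\big],\qquad Q:=b+p^{-1}\sum_{j,x}I_{j,x}\,v_{j,x}v_{j,x}^*.$$
The differences $Z^{j,t}_{x+t}-Z^{j,t}_x$ are independent and uniform. Hence the $I_{j,x}$ are independent Bernoulli variables with mean $p$.

We have $\delta\le Q\le K/p\le1-\delta$, so $Q$ satisfies (4). Each minor $\det Q_S$ is affine in each $I_{j,x}$, because the corresponding perturbation has rank one. Therefore $\mathbb E\det Q_S=\det K_S$, that is,
$$\mathbb E\,\mu^Q=\mu_f.\tag{9}$$
This mixture principle is due to Ghosh and Krishnapur; see [16, Section 2.5].

(4) Call $x$ *active* if $I_{j,x}=1$ for some $j$. The *label* $Z_x:=(Z_x^{j,t})_{j,t}$ takes values in a finite set, which we order. The label of an active site differs from the labels of all other sites within distance $10\ell$.

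Go through the possible labels in order. Declare an active site with the current label to be a centre if no centre has yet been chosen within distance $\ell$ of it. The centres are then more than $\ell$ apart, and each active site is within distance $\ell$ of a centre.

Assign every site within distance $2\ell$ of some centre to its nearest centre, breaking ties lexicographically. This defines the cells. Go through the labels again, giving each centre the least colour not yet used by its neighbours. Finally, obtain $z_c$ by adding to $o_c$ an independent uniform point of the unit disc. Almost surely these points are in general position.

All these operations are local rules, and they produce an $\ell$-system. The support of $v_{j,x}$ is covered by cells whenever $I_{j,x}=1$, so $Q$ is adapted. Apply Proposition 3 with a fresh i.i.d. field. The result is a block factor whose conditional law, given $Q$ and the system, is $\mu^Q$. By (9), its law is $\mu_f$. ∎

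We next show that the restriction on the rank is necessary.

**Theorem 2.** *Let $f:\mathbb T^d\to[0,1]$ be a trigonometric polynomial with $r(f)\ge3$. Then $\mu_f$ is not a block factor.*

*Proof.* Assume the contrary, and take the operators of Proposition 4.

(1) Fix $n\ge1$ and positive integers $a_j,b_j,c_j,d_j$, $j\in\mathbb Z/n\mathbb Z$. We require the $a_j$ to be distinct, and likewise the $b_j$, the $c_j$ and the $d_j$. Consider the closed planar path that visits, for $j=1,\dots,n$, the corners
$$(-b_j,-d_j),\quad(a_j+1,-d_j),\quad(a_j+1,c_j+1),\quad(-b_{j+1},c_j+1).$$
It winds $n$ times around the origin, and its sides lie on distinct lines. Put the sides parallel to $e_1$ at height $0$ and those parallel to $e_2$ at height $1$, and join them by vertical steps at the corners. This gives a polygon in $\mathbb Z^3$.

Let $S_1,S_2,S_3,S_4$ be the operators $T_{\sigma,\sigma}/|\phi_{\sigma,\sigma}|$ for $\sigma=e_1,e_2,-e_1,-e_2$, respectively. Put
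$$C_1:=T_{e_1,e_3}T_{e_3,e_2},\qquad C_2:=T_{e_2,-e_3}T_{-e_3,-e_1},$$
$$C_3:=T_{-e_1,e_3}T_{e_3,-e_2},\qquad C_4:=T_{-e_2,-e_3}T_{-e_3,e_1}.$$
Let $w\ne0$ be the product of the eight numbers $\phi$ that correspond to these eight factors. The polygon has equally many straight vertices in opposite directions, so the phases of the $\phi_{\sigma,\sigma}$ cancel. Thus (8) becomes
$$\operatorname{Tr}\prod_{j=1}^nS_1^{b_j+a_j}C_1\,S_2^{d_j+c_j}C_2\,S_3^{a_j+b_{j+1}}C_3\,S_4^{c_j+d_{j+1}}C_4=-w^n-\overline w^{\,n}.\tag{10}$$

(2) Each of the $4n$ parameters occurs in exactly two exponents. When the other parameters are fixed, (10) holds for all sufficiently large values of the given one. We may therefore apply $\operatorname{Lim}$ in the parameters one after another. The right-hand side does not change.

By Lemma 3, each parameter $a_j$ or $b_j$ is replaced with a finite sum over $\lambda$: its power of $S_1$ becomes $\Pi_\lambda(S_1)$, and its power of $S_3$ becomes $\Pi_{1/\lambda}(S_3)$. In the same way, $c_j$ and $d_j$ give projections of $S_2$ and $S_4$.

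Riesz projections at different points annihilate each other. So the values of $\lambda$ attached to $b_j$ and $a_j$ must agree, and so must those attached to $a_j$ and $b_{j+1}$. Hence a single value $\lambda$ serves all the $a_j$ and $b_j$. Similarly, a single value $\lambda'$ serves all the $c_j$ and $d_j$. We conclude that
$$\sum_{\lambda,\lambda'}\operatorname{Tr}W_{\lambda,\lambda'}^{\,n}=-w^n-\overline w^{\,n},\qquad n\ge1,$$
where
$$W_{\lambda,\lambda'}:=\Pi_\lambda(S_1)\,C_1\,\Pi_{\lambda'}(S_2)\,C_2\,\Pi_{1/\lambda}(S_3)\,C_3\,\Pi_{1/\lambda'}(S_4)\,C_4.$$

(3) The operators $W_{\lambda,\lambda'}$ have finite rank, they do not depend on $n$, and only finitely many are nonzero. List their nonzero eigenvalues with algebraic multiplicity, and append $w$ and $\overline w$. We obtain a nonempty finite list of nonzero numbers all of whose power sums vanish. By the Vandermonde determinant, this is impossible. ∎

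**Corollary 1.** *For a trigonometric polynomial $f$ on $\mathbb T^d$ with $0<f<1$, the process $\mu_f$ is a block factor if and only if $r(f)\le2$.*

**Remark 1.** The third dimension is used in Theorem 2 only to let the path in step (1) pass over itself. A self-avoiding planar polygon cannot repeat a full turn $n\ge2$ times.

We finally return to $d=1$. We will use the following form of the Perron–Frobenius theorem [21, Chapter V, Section 4]: *if $T$ is a compact positive operator on a complex Banach lattice, with spectral radius $\varrho>0$, and if $\varrho\zeta$ belongs to its spectrum with $|\zeta|=1$, then $\zeta$ is a root of unity.*

**Theorem 3.** *Let $\alpha/\pi$ be irrational and let $f_\alpha(\theta):=\frac14(\cos\theta-\cos\alpha)^2$. For each $k\ge1$, there is $\varepsilon>0$ such that no measurable $f:\mathbb T\to[0,1]$ with $\|f-f_\alpha\|_{L^1}<\varepsilon$ gives a $k$-block factor. In particular, $\mu_{f_\alpha}$ is not a block factor.*

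*Proof.* (1) Put $D_n(f):=\mu_f(X_1=\dots=X_n=1)$. We have $f_\alpha(\theta)=\frac1{16}|q(e^{i\theta})|^2$, where $q(z):=z^2-2z\cos\alpha+1$. Hence $D_n(f_\alpha)=16^{-n}G_n$, where $G_n$ is the Gram determinant of the coefficient vectors of $q,zq,\dots,z^{n-1}q$ in $\ell^2(\{0,\dots,n+1\})$.

Let $V$ be the span of these vectors. The determinantal measure of the projection onto $V$ gives the set $\{2,\dots,n+1\}$ probability $1/G_n$, because $q$ is monic. By Proposition 1, this is also the probability of $\{0,1\}$ for the projection onto $V^\perp$. That space is spanned by the two vectors $(e^{\pm ij\alpha})_{j=0}^{n+1}$. Thus
$$\frac1{G_n}=\frac{4\sin^2\alpha}{(n+2)^2-\sin^2((n+2)\alpha)/\sin^2\alpha},$$
and therefore
$$D_n(f_\alpha)=16^{-n}\left(\frac{(n+2)^2}{4\sin^2\alpha}-\frac{1-\cos(2(n+2)\alpha)}{8\sin^4\alpha}\right).\tag{11}$$

(2) Suppose that $f^{(s)}\to f_\alpha$ in $L^1$ and that each $\mu_{f^{(s)}}$ is a $k$-block factor. Group the underlying variables into consecutive blocks of length $k$. The event $X_{jk+1}=\dots=X_{jk+k}=1$ is determined by two consecutive blocks. Let $T_s$ be the operator on $L^2([0,1]^k)$ whose integral kernel is the indicator of this event. Then $T_s$ is positive, it has Hilbert–Schmidt norm at most one, and
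$$(T_s^j\mathbf 1,\mathbf 1)=D_{jk}(f^{(s)}),\qquad\|T_s^{j+2}\|\le D_{jk}(f^{(s)}).$$
The inequality holds because the kernel of $T_s^{j+2}$ is bounded by $(T_s^j\mathbf 1,\mathbf 1)$.

Take the ultrapower of $L^2([0,1]^k)$ along a free ultrafilter. It is a Hilbert space and a complex Banach lattice, and the $T_s$ define a positive operator $T$ on it. For every finite orthonormal family $(y_i)$ we have $\sum_i\|Ty_i\|^2\le1$, since the Gram matrices of representatives tend to the identity. So $T$ is Hilbert–Schmidt, hence compact. Convergence of the Fourier coefficients gives
$$(T^j\mathbf 1,\mathbf 1)=D_{jk}(f_\alpha),\qquad\|T^{j+2}\|\le D_{jk}(f_\alpha).$$

(3) By (11), the spectral radius of $T$ is at most $\varrho:=16^{-k}$. For $|z|>\varrho$,
$$\big((z-T)^{-1}\mathbf 1,\mathbf 1\big)=\sum_{j\ge0}D_{jk}(f_\alpha)\,z^{-j-1}.$$
Again by (11), the right-hand side is a rational function with a pole at $\varrho e^{2ik\alpha}$. This point therefore belongs to the spectrum of $T$, and the spectral radius equals $\varrho$. But $e^{2ik\alpha}$ is not a root of unity, which contradicts the Perron–Frobenius theorem. ∎

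**Corollary 2.** *For all $m\ge2$ and $k\ge1$, there is a trigonometric polynomial $f:\mathbb T\to(0,1)$ of degree exactly $m$ such that $\mu_f$ is a block factor but not a $k$-block factor.*

*Proof.* Take $f=f_\alpha+\varepsilon(2+\cos m\theta)$ with $\varepsilon>0$ small, and apply Theorems 1 and 3. ∎

**Remark 2.** Corollary 2 with $k=m+1$, together with Broman's theorem, shows that for $m\ge1$ the question of Lyons and Steif has a positive answer exactly when $m=1$. Corollary 2 also shows that the window in Theorem 1 cannot be bounded in terms of the degree alone.
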